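\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem*{dfnintro}{Definition}

\theoremstyle{remark}
\newtheorem*{remintro}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\T}{\mathbf{T}}

\title[A short proof that the dense region is full]{Scattering diagrams: \\ a short proof that the dense region is full}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\"afnitz and Luo which determines the non-zero coefficients of the scattering diagram generated by $(1+tx)^\mu$ and $(1+ty)^\nu$. The method is to sort a word in wall-crossing automorphisms, during which no letter is lost. Only the existence of the diagram is assumed. The argument also gives explicit lower bounds and polynomiality in $\mu,\nu$.
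\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\mu,\nu$ be positive integers. Two lines with functions $(1+tx)^\mu$ and $(1+ty)^\nu$ can be completed to a consistent scattering diagram $\D^{\mu,\nu}$ by adding rays in the first quadrant \cite{KS}\cite{GPS}. The function on the ray with primitive direction $(a,b)$ factors uniquely as
\[ \prod_{k>0}\bigl(1+(tx)^{ka}(ty)^{kb}\bigr)^{c_{ka,kb}^{\mu,\nu}}, \]
and the exponents are called the \emph{coefficients} of the diagram. Gr\"afnitz and Luo \cite{GL} determined which of them vanish. The purpose of this paper is to prove their result directly from the definitions.

\begin{dfnintro}
The \emph{mutations} are the linear involutions $\T_1(a,b)=(\mu b-a,b)$ and $\T_2(a,b)=(a,\nu a-b)$ of $\Z^2$. For $\mu\nu>4$ the \emph{dense region} $\Phi^{\mu,\nu}$ consists of all $(a,b)\in\Z_{>0}^2$ with
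\[ \frac{\mu\nu-\sqrt{\mu\nu(\mu\nu-4)}}{2\mu}<\frac ba<\frac{\mu\nu+\sqrt{\mu\nu(\mu\nu-4)}}{2\mu}. \]
For $\mu\nu\leq4$ it is empty.
\end{dfnintro}

\begin{thmintro}[{\cite[Theorem 1]{GL}}]
\label{thm:main}
Let $(a,b)\in\Z_{>0}^2$, not necessarily primitive.
\begin{enumerate}
\item[(a)] If $(a,b)\in\Phi^{\mu,\nu}$, then $c_{a,b}^{\mu,\nu}>0$.
\item[(b)] Let $(a,b)\notin\Phi^{\mu,\nu}$, and if $\mu\nu=4$ assume $2b\neq\nu a$. Then $c_{a,b}^{\mu,\nu}\neq0$ exactly when some sequence of mutations takes $(1,0)$ or $(0,1)$ to $(a,b)$. Such a vector is primitive.
\end{enumerate}
\end{thmintro}

\begin{remintro}
The exception in (b) is not written in the statement in \cite{GL}, but it is necessary. For instance $c_{1,1}^{2,2}=4$, while both mutations fix $(1,1)$ when $\mu=\nu=2$.
\end{remintro}

Part (a) comes from the following inequality, which compares two diagrams.

\begin{thmintro}
\label{thm:ineq}
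For $\mu\geq\mu_0\geq1$, $\nu>\nu_0\geq1$ and $(a,b)\in\Z_{>0}^2$ we have
\[ \frac{c_{a,b}^{\mu,\nu}}{\gcd(a,b)}\ \geq\ \sum_{q=0}^b\binom{(\nu-\nu_0)a}{q}\frac{c_{a,b-q}^{\mu_0,\nu_0}}{\gcd(a,b-q)}, \]
and all summands are non-negative.
\end{thmintro}

We take $\mu_0\nu_0=4$. Up to mutation and symmetry, every vector in the dense region then has a summand that is visibly positive. The same method also recovers the other theorem of Gr\"afnitz and Luo.

\begin{thmintro}[{\cite[Theorem 2]{GL}, see also \cite{Aka}}]
\label{thm:poly}
For each $(a,b)\in\Z_{>0}^2$ there are integers $\lambda_{k,l}\geq0$, with $\lambda_{a,b}>0$, such that for all $\mu,\nu$
\[ c_{a,b}^{\mu,\nu}=\sum_{k=1}^a\sum_{l=1}^b\lambda_{k,l}\binom\mu k\binom\nu l. \]
Hence $c_{a,b}^{\mu,\nu}$ has degree $a$ in $\mu$ and degree $b$ in $\nu$, and $c_{a,b}^{k,l}=0$ implies $\lambda_{k,l}=0$.
\end{thmintro}

\begin{remintro}
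For $\mu=\nu$, density of the rays was obtained from quiver representations in \cite[\S4.7]{GP}, see also \cite[Example 7.10]{DM}. The proof of Theorem \ref{thm:main} in \cite{GL} deforms diagrams and runs an induction on $(\mu,\nu)$, with separate arguments for $\D^{3,2}$ and $\D^{1,5}$. It takes as input the positivity and mutation theorems of \cite{GHKK}, the deformation technique of \cite{GPS} and the known form of $\D^{2,2}$. Burcroff, Lee and Mou \cite[Appendix B]{BLM} use their formula in terms of tight gradings to bound the Taylor coefficients of the functions in the dense region from below. Positivity of Taylor coefficients does not by itself give (a), as $(1-z)^{-1}=\prod_{j\geq0}(1+z^{2^j})$ shows. The proof below has no deformations and no induction on $(\mu,\nu)$, and it quotes none of these results.
\end{remintro}

\begin{remintro}
The facts in \S\ref{S:prelim} are essentially known, and we prove them so that the whole argument is on the page. Positivity, and the idea of proving it by induction on the degree through a change of lattice, are from \cite[Proposition C.13]{GHKK}. Their formulation for words is close to Nakanishi's ordering lemma \cite{Nak} and to Akagi's similarity transformations \cite{Aka}. The order in which we sort, and the labels in \S\ref{S:poly}, are those of P.~Hall's collecting process \cite{Hal}. Invariance under mutation is \cite[Theorem 7]{GP} and \cite[Theorem 1.24]{GHKK}. From \cite{GL} we keep the reduction to a fundamental region. Theorem \ref{thm:ineq} develops an idea in their treatment of $\D^{3,2}$, where the discrete rays of $\D^{2,2}$ meet one further line. Our observation is that any number of lines can be added at once by a conjugation, and that this covers the fundamental region of every diagram in one step.
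\end{remintro}

\section{Preliminaries}
\label{S:prelim}

\subsection{Scattering diagrams}

We write $x,y$ in place of $tx,ty$. Let $P=\Z_{\geq0}^2\setminus\{0\}$. For $m=(a,b)$ put $z^m=x^ay^b$, $\deg m=a+b$ and $|m|=\gcd(a,b)$. The \emph{slope} of $m\in P$ is $b/a\in[0,\infty]$.

Let $I$ be the maximal ideal of $R=\C[[x,y]]$. Let $G$ be the group, under composition, of continuous $\C$-algebra automorphisms $h$ of $R$ with $h(x)/x,\,h(y)/y\in1+I$. It also acts on $R[x^{-1},y^{-1}]$. We write $h\equiv_Nh'$ if $h$ and $h'$ agree on $R/I^{N+2}$. Equivalently, $h(z^v)/z^v\equiv h'(z^v)/z^v$ modulo $I^{N+1}$ for all $v\in\Z^2$.

\begin{dfn}
For $m\in P$ and $c\in\C$ define $\theta_m^c\in G$ by
\[ \theta_m^c(z^v)=z^v(1+z^m)^{c\det(v,m)/|m|}. \]
Its degree and slope are those of $m$. An \emph{ordered product} is a product $\prod_{m\in P}\theta_m^{c_m}$ whose slopes weakly increase from left to right.
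\end{dfn}

We have $\theta_m^c\theta_m^{c'}=\theta_m^{c+c'}$. Factors of equal slope commute, and $\theta_m^c\equiv_N1$ for $\deg m>N$, so ordered products are well defined. We abbreviate $X=\theta_{(1,0)}$ and $Y=\theta_{(0,1)}$, that is,
\[ X:(x,y)\mapsto\Bigl(x,\frac{y}{1+x}\Bigr),\qquad Y:(x,y)\mapsto\bigl(x(1+y),y\bigr). \]

A clockwise loop crossing the ray $\mathbb{R}_{\geq0}m$ with function $(1+z^m)^c$ picks up the automorphism $\theta_m^c$. So the existence of the consistent diagram $\D^{\mu,\nu}$ (\cite{KS}, \cite[Theorem 1.4]{GPS}) means that there is an ordered product
\begin{equation}
\label{eq:def}
Y^\nu X^\mu=\prod_{m\in P}\theta_m^{c_m^{\mu,\nu}}
\end{equation}
whose parts of slope $0$ and $\infty$ are $X^\mu$ and $Y^\nu$. This is the definition of the coefficients. We put $c_m^{\mu,\nu}=0$ for $m\in\Z^2\setminus P$, and drop the superscripts when they are clear.

\begin{lem}
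\label{lem:lead}
Let $h=\prod\theta_n^{c_n}$ be any ordered product, let $m\in P$, and let $h_<$ be the subproduct of factors of degree less than $\deg m$. For $v\in\Z^2$, the coefficients of $z^m$ in $h(z^v)/z^v$ and in $h_<(z^v)/z^v$ differ by $c_m\det(v,m)/|m|$. Consequently:
\begin{enumerate}
\item[(i)] The exponents of degree at most $N$ are determined by the class of $h$ under $\equiv_N$.
\item[(ii)] The exponents $c_{a,b}$ with $a>0$ are determined by $h(y)$.
\item[(iii)] If $h(x),h(y)\in\Z[[x,y]]$, then all exponents are integers.
\end{enumerate}
\end{lem}

\begin{proof}
Work modulo $I^{\deg m+1}$ and let $\deg n\geq\deg m$. Then $\theta_n^{c_n}$ acts trivially on $R$, and every element of $G$ fixes $z^n$. So the only effect of this factor is to add $c_n\det(v,n)z^n/|n|$ to $h(z^v)/z^v$. This proves the first claim, and (i)--(iii) follow by induction on the degree. For (ii) take $v=(0,1)$, noting that the factors with $a=0$ stand on the right and fix $y$. For (i) and (iii) take $v$ with $\det(v,m)=|m|$, noting that integer powers of $\theta_n$ preserve $\Z[[x,y]]$.
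\end{proof}

Let $g=Y^\nu X^\mu Y^{-\nu}$. It is the product of those factors in \eqref{eq:def} which have $a>0$, and
\begin{equation}
\label{eq:g}
g^{\pm1}(y)=y(1+w)^{\mp\mu},\qquad w=x(1+y)^\nu.
\end{equation}

\begin{lem}
\label{lem:row}
We have $c_{1,q}^{\mu,\nu}=\mu\binom\nu q$ for $q\geq0$, and $c_{a,b}^{\mu,\nu}=0$ for $b>\nu a>0$.
\end{lem}

\begin{proof}
Modulo $x^2$ the factors of $g$ fix all multiples of $x$, so $g(y)/y\equiv1-\sum_qc_{1,q}xy^q$. By \eqref{eq:g} this is $1-\mu x(1+y)^\nu$. Next suppose that $m$ is a counterexample of least degree to the second claim. Then $g(y)/y$ and $g_<(y)/y$ both involve only monomials $x^iy^j$ with $j\leq\nu i$, so neither contains $z^m$. Lemma \ref{lem:lead} gives $c_m=0$, a contradiction.
\end{proof}

\subsection{Change of lattice}

\begin{lem}
\label{lem:lattice}
Let $m,n\in P$ with $d=\det(m,n)>0$, and let $r\in\Z_{>0}$. Then
\[ \theta_n^r\theta_m=\prod_{(p,q)\in P}\theta_{pm+qn}^{e_{p,q}},\qquad e_{p,q}=\frac{|pm+qn|}{d\gcd(p,q)}\,c_{p,q}^{d/|m|,\;rd/|n|}. \]
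This is an ordered product with integer exponents. Its parts with $q=0$ and $p=0$ are $\theta_m$ and $\theta_n^r$.
\end{lem}

\begin{proof}
Put $A(p,q)=pm+qn$ and let $\iota$ be the substitution $z^v\mapsto z^{Av}$. From $\det(Av,Au)=d\det(v,u)$ we get
\[ \iota\circ\theta_u^c=\theta_{Au}^{c|Au|/(d|u|)}\circ\iota. \]
Apply this to \eqref{eq:def} for the positive integers $\mu=d/|m|$ and $\nu=rd/|n|$. It follows that the two sides of the claimed identity agree on $z^m$ and $z^n$. So they agree on $x^d$ and $y^d$, and then on $x$ and $y$, because $d$-th roots in $1+I$ are unique. The product is ordered since $d>0$, and Lemma \ref{lem:lead}(iii) gives integrality.
\end{proof}

\subsection{Sorting}

\begin{dfn}
A \emph{word} is a finite product of \emph{letters} $\theta_m$, $m\in P$. Letters may be repeated, but inverses are not allowed.
\end{dfn}

\begin{prop}
\label{prop:sort}
For every $N\geq0$ and every word $W$ there is an ordered word $W'\equiv_NW$ which contains each letter of degree at most $N$ at least as often as $W$ does. In particular, all $c_m^{\mu,\nu}$ are non-negative integers.
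\end{prop}

\begin{proof}
By Lemma \ref{lem:lead}(i), the first claim for $N$ and $W=Y^\nu X^\mu$ implies the second for $\deg m\leq N$. We prove the first by induction on $N$, the case $N=0$ being trivial. So we may assume $c_{p,q}^{\mu,\nu}\geq0$ for $p+q<N$ and all $\mu,\nu$. Letters of degree greater than $N$ are discarded throughout.

Whenever $m$ has smaller slope than $n$, there is an exchange rule
\begin{equation}
\label{eq:swap}
\theta_n\theta_m\equiv_N\theta_m\,W_{m,n}\,\theta_n,
\end{equation}
where $W_{m,n}$ is a word in letters $\theta_{pm+qn}$ with $p,q\geq1$. Indeed, if $\deg m=\deg n=1$, this is the pentagon identity $YX=X\theta_{(1,1)}Y$, both sides of which send $(x,y)$ to $(x+xy,\,y/(1+x+xy))$. Otherwise $p+q<\deg(pm+qn)$ for all $p,q\geq1$. Then in Lemma \ref{lem:lattice}, with $r=1$, the middle factors of degree at most $N$ have $p+q<N$, so their exponents are non-negative integers.

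Only finitely many slopes occur in degree at most $N$. Go through them in increasing order. At slope $\rho$, take the letters of slope $\rho$ from left to right, and use \eqref{eq:swap} to move each of them leftwards past all letters of larger slope. An exchange inserts letters only to the right of the moving letter, and these have slope larger than $\rho$. So each letter arrives after finitely many exchanges, and no new letter of slope at most $\rho$ appears. The process therefore ends with an ordered word, and no exchange has removed a letter.
\end{proof}

\begin{ex}
Sorting $YYX$ takes three exchanges:
\[ YYX=YX\theta_{(1,1)}Y=X\theta_{(1,1)}Y\theta_{(1,1)}Y=X\theta_{(1,1)}^2\theta_{(1,2)}Y^2. \]
\end{ex}

\subsection{Mutations}

\begin{prop}
\label{prop:mut}
Let $m=(a,b)\in\Z^2$. Then $c_{a,b}^{\mu,\nu}=c_{b,a}^{\nu,\mu}$. Moreover $c_{\T_1m}^{\mu,\nu}=c_m^{\mu,\nu}$ if $b>0$, and $c_{\T_2m}^{\mu,\nu}=c_m^{\mu,\nu}$ if $a>0$.
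\end{prop}

\begin{proof}
Let $T$ be a linear involution of $\Z^2$ with determinant $-1$, and let $\sigma$ be the substitution $z^v\mapsto z^{Tv}$. On vectors $n$ with $n,Tn\in P$, the map $T$ reverses the order of slopes, and $\sigma\theta_n^{-c}\sigma=\theta_{Tn}^c$. So, on a ring where these maps are defined, $h\mapsto\sigma h^{-1}\sigma$ turns an ordered product $\prod\theta_n^{c_n}$ into the ordered product $\prod\theta_{Tn}^{c_n}$.

For $T(a,b)=(b,a)$ we use the ring $R$. Here $Y^\nu X^\mu$ turns into $Y^\mu X^\nu$, which proves the first claim.

For $T=\T_2$ we use $\C[y^{\pm1}][[x]]$, where $\sigma(x)=xy^\nu$ and $\sigma(y)=y^{-1}$. By Lemma \ref{lem:row} the non-trivial factors of $g$ have $a>0$ and $0\leq b\leq\nu a$. This set of vectors is preserved by $\T_2$. It is finite for each $a$, so the product $g$ converges $x$-adically and acts on this ring. Since $\sigma(w)=w$, equation \eqref{eq:g} gives
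\[ \sigma g^{-1}\sigma(y)=\sigma\bigl(y^{-1}(1+w)^{-\mu}\bigr)=g(y). \]
Now Lemma \ref{lem:lead}(ii) proves the claim for $\T_2$. The claim for $\T_1$ follows by symmetry.
\end{proof}

\section{The dense region}

We first prove Theorem \ref{thm:ineq}. We then apply it to the vectors whose degree no mutation can lower, and reach all other vectors by descent.

\subsection{Adding lines}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
The summands are non-negative by Proposition \ref{prop:sort}. Put $r=\nu-\nu_0$ and $N=a+b$. Inserting \eqref{eq:def} for $(\mu_0,\nu_0)$ gives
\[ Y^\nu X^\mu=Y^r\bigl(Y^{\nu_0}X^{\mu_0}\bigr)X^{\mu-\mu_0}\equiv_N\Biggl(\prod_{\deg m\leq N}\bigl(Y^r\theta_mY^{-r}\bigr)^{c_m^{\mu_0,\nu_0}}\Biggr)Y^rX^{\mu-\mu_0}. \]
If $m$ is vertical, then $Y^r\theta_mY^{-r}=\theta_m$. Otherwise $Y^r\theta_mY^{-r}$ is the product in Lemma \ref{lem:lattice} for $n=(0,1)$ with its last factor $Y^r$ removed. All exponents are non-negative integers, so up to $\equiv_N$ we have written $Y^\nu X^\mu$ as a word $W$.

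For $m=(a,b-q)$ we have $d=a$. By Lemma \ref{lem:row}, the number of letters $\theta_{(a,b)}$ in $Y^r\theta_mY^{-r}$ is
\[ e_{1,q}=\frac{\gcd(a,b)}{a}\,c_{1,q}^{a/|m|,\;ra}=\frac{\gcd(a,b)}{\gcd(a,b-q)}\binom{ra}{q}. \]
Multiplying by $c_m^{\mu_0,\nu_0}$ and summing over $q$ gives a lower bound for the number of letters $\theta_{(a,b)}$ in $W$. By Proposition \ref{prop:sort} and Lemma \ref{lem:lead}(i), that number is at most $c_{a,b}^{\mu,\nu}$.
\end{proof}

\subsection{The fundamental region}

\begin{dfn}
The \emph{fundamental region} $\phi_0$ is the set of $(a,b)\in\Z_{>0}^2$ with $2a\leq\mu b$ and $2b\leq\nu a$.
\end{dfn}

\begin{lem}
\label{lem:seed}
For all $a\geq1$ we have $c_{a,a-1}^{2,2}=2$ and $c_{a,2a-1}^{1,4}=4$.
\end{lem}

\begin{proof}
For $a=1$ this is Lemma \ref{lem:row}. By Proposition \ref{prop:mut},
\[ c_{a,a-1}^{2,2}=c_{a,a+1}^{2,2}=c_{a+1,a}^{2,2},\qquad c_{a,2a-1}^{1,4}=c_{a,2a+1}^{1,4}=c_{a+1,2a+1}^{1,4}. \qedhere \]
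\end{proof}

\begin{prop}
\label{prop:fund}
If $\mu\nu>4$ and $(a,b)\in\phi_0$, then $c_{a,b}^{\mu,\nu}>0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:mut} we are free to interchange $(a,\mu)$ with $(b,\nu)$.

Suppose $\mu,\nu\geq2$. We arrange that $a\leq b$, and that $\mu\leq\nu$ if $a=b$. Then $\nu>2$, because $\nu\geq2b/a>2$ if $a<b$, and $\nu^2\geq\mu\nu>4$ if $a=b$. Theorem \ref{thm:ineq} for $(\mu_0,\nu_0)=(2,2)$ and Lemma \ref{lem:seed} give
\[ c_{a,b}^{\mu,\nu}\geq2\gcd(a,b)\binom{(\nu-2)a}{b-a+1}. \]
This is positive, since $0\leq b-a\leq\frac12(\nu-2)a<(\nu-2)a$.

In the remaining case we arrange that $\mu=1$, so $\nu>4$ and $2a\leq b$. Now $(\mu_0,\nu_0)=(1,4)$ gives
\[ c_{a,b}^{1,\nu}\geq4\gcd(a,b)\binom{(\nu-4)a}{b-2a+1}. \]
This is positive, since $0\leq b-2a\leq\frac12(\nu-4)a<(\nu-4)a$.
\end{proof}

\subsection{Inside and outside the dense region}

What remains is the usual descent for root systems, cf.\ \cite[Chapter 5]{Kac}. Both mutations preserve the quadratic form $Q(a,b)=\nu a^2-\mu\nu ab+\mu b^2$, and
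\[ 4\mu\,Q(a,b)=(2\mu b-\mu\nu a)^2-\mu\nu(\mu\nu-4)a^2. \]
So a vector in $\Z_{>0}^2$ lies in $\Phi^{\mu,\nu}$ if and only if $Q<0$. It satisfies $Q=0$ only if $\mu\nu=4$ and $2b=\nu a$. Indeed, $\mu\nu(\mu\nu-4)$ is negative for $\mu\nu<4$, and it lies strictly between $(\mu\nu-3)^2$ and $(\mu\nu-2)^2$ for $\mu\nu>4$. Thus parts (a) and (b) of Theorem \ref{thm:main} are the cases $Q<0$ and $Q>0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $m\in\Z_{>0}^2$. As long as the vector lies in $\Z_{>0}^2\setminus\phi_0$, some mutation lowers one coordinate and keeps the other, and we apply it. This changes neither $Q$ nor, by Proposition \ref{prop:mut}, the coefficient. We stop at a vector $m'=(a',b')$ of one of two kinds:
\begin{itemize}
\item $m'\in\phi_0$, and then $2Q(m')=\nu a'(2a'-\mu b')+\mu b'(2b'-\nu a')\leq0$;
\item exactly one coordinate of $m'$ is positive, and then $Q(m')>0$.
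\end{itemize}

(a) Here $\mu\nu>4$ and $Q(m)<0$. So $m'\in\phi_0$, and $c_m=c_{m'}>0$ by Proposition \ref{prop:fund}.

(b) Here $m'$ is of the second kind. If $c_m\neq0$, then $m'$ is $(1,0)$ or $(0,1)$, since no other vector outside $\Z_{>0}^2$ has a non-zero coefficient. Reversing the descent takes $m'$ to $m$.

Conversely, let $S=\{n\in P\mid c_n\neq0\}$. By Proposition \ref{prop:mut}, $\T_1$ preserves $S\setminus\{(1,0)\}$ and $\T_2$ preserves $S\setminus\{(0,1)\}$. Each sends the omitted vector to its negative. Hence $S\cup(-S)$ is stable under mutations, so every vector of $\Z_{>0}^2$ obtained from $(1,0)$ or $(0,1)$ lies in $S$. It is primitive because $\T_1,\T_2\in\mathrm{GL}_2(\Z)$.
\end{proof}

\section{Polynomiality of coefficients}
\label{S:poly}

This section is not needed for Theorem \ref{thm:main}. We sort once more, now recording where each letter comes from.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
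Fix $N=a+b$ and the words $W_{m,n}$ in \eqref{eq:swap}, and sort $Y^\nu X^\mu$ as in the proof of Proposition \ref{prop:sort}. Attach to every letter a \emph{label}, which is a subset of the $\mu+\nu$ initial letters. An initial letter is labelled by itself, and a letter inserted by an exchange receives the union of the labels of the two exchanged letters. By induction on the number of exchanges, the label of a letter $\theta_{(i,j)}$ contains between $\min(i,1)$ and $i$ letters $X$, and between $\min(j,1)$ and $j$ letters $Y$.

Let $L$ be a set of $k$ initial letters $X$ and $l$ initial letters $Y$. At every stage of the process, erase the letters whose label is not contained in $L$. An exchange of two surviving letters is unaffected. An exchange involving an erased letter inserts only erased letters, so it leaves the surviving word unchanged. What we see is therefore exactly the sorting process for $Y^lX^k$. Hence the final number of letters $\theta_{(a,b)}$ with label equal to $L$ depends only on $k$ and $l$. Call it $\lambda_{k,l}$. Summing over $L$ gives the stated expansion, and in particular $0\leq\lambda_{k,l}\leq c_{a,b}^{k,l}$.

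Finally, $c_{a,1}^{\nu,\nu}=\nu\binom\nu a$ by Lemma \ref{lem:row} and symmetry. So the summand $q=b-1$ in Theorem \ref{thm:ineq} gives
\[ c_{a,b}^{\nu,2\nu}\geq\nu\binom\nu a\binom{\nu a}{b-1}. \]
The right side is a polynomial of degree $a+b$ in $\nu$, which forces $\lambda_{a,b}>0$.
\end{proof}

\end{document}
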